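\documentclass[11pt,twoside,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{conjecture}{Conjecture}

\numberwithin{equation}{section}

\begin{document}

\title[Maximal gradient of torsion function]{On the distance between the maximum of the torsion function and the maximum of its gradient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Saint-Venant conjectured that, on a planar convex domain with two axes of symmetry, the gradient of the torsion function is largest at the boundary points nearest to the center. This is known to be false. We prove that it is true up to a universal factor, and that neither symmetry nor smoothness is needed. If $r$ is the distance from the maximum point of the torsion function to the boundary of a bounded planar convex domain, then every point of maximal gradient lies within $3r$ of that maximum point. We also find the sharp factor for long domains. It equals $\sqrt{1+\ell_*^2}$, where $\ell_*\in(0.93,1)$ is determined by a mixed Steklov--Dirichlet eigenvalue problem on a strip. For long domains in Saint-Venant's class, the distance from the points of maximal gradient to the points he predicted is asymptotically at most $\ell_*$ times the inradius, and every value in $[0,\ell_*]$ occurs.
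\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and Motivations}
Throughout the paper $\Omega\subset\R^2$ is a bounded convex domain, points are written $z=(x,y)$, and $u$ is the torsion function:
\begin{align}\label{torsion}
\begin{cases}
-\Delta u=1 \quad &\mbox{in $\Omega$,}\\
u=0\quad &\mbox{on $\partial \Omega$.}
\end{cases}
\end{align}
Put $\tau=\sup_\Omega|\nabla u|$. Since $\Delta|\nabla u|^2=2|D^2u|^2>0$, this supremum is not attained in $\Omega$. We call $p\in\partial\Omega$ a \textit{fail point} if $\limsup_{z\to p}|\nabla u(z)|=\tau$. On a smooth domain these are the maximum points of $|\partial_\nu u|$, and by \cite[Theorem 1]{BBN} the same description holds on every convex domain.

If $\Omega$ is the cross-section of a twisted elastic bar, then $|\nabla u|$ is the shear stress, and the material first yields at the fail points. If $u$ is the temperature of a uniformly heated body, then a very small amount of insulation is best placed at the fail points \cite{ER}. In both settings one wants to know where these points are. The classical prediction is the following \cite{SV}. We call a domain \textit{axially symmetric} if it is symmetric about both coordinate axes.

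\begin{conjecture}[Saint-Venant]\label{svc}
The fail points of an axially symmetric convex domain are the boundary points nearest to its center.
\end{conjecture}

Kawohl \cite{K} proved this when the curvature is monotone in a quadrant. Sweers \cite{Sw} and Ramaswamy \cite{R} showed that it is false in general. Li and Yao \cite{LY} then located the fail points of nearly round domains. If the boundary has radial function $1+t\zeta$, they are governed by the nonlocal quantity $\zeta-\partial_\nu T\zeta$, where $T\zeta$ is the harmonic extension of $\zeta$. In particular a fail point need be neither a nearest point nor a point of least curvature.

What survives in the engineering literature is the rule that fail points are \emph{near} the contact points of the largest inscribed circle \cite{Fl}. Li and Yao point out that this rule has no precise meaning, and in \cite[Section 6]{LY} they ask how far apart the two sets can be. The closest positive result is due to Li, Xie, Yang and Yao \cite{LXYY}. For fixed $C^2$ profiles $f_1,f_2$, they show that the fail points of $\{\epsilon f_1(x)<y<\epsilon f_2(x)\}$ approach the thickest vertical sections as $\epsilon\to0$. Their error is small compared with the diameter, but the statement is not uniform in the shape and gives no bound on the scale of the inradius. They also treat triangles, and they leave open how Saint-Venant's intuition should be formulated without curvature assumptions. A link between the maxima of $u$ and of $|\nabla u|$ is suggested there and in \cite{HLWX}. As van den Berg, Bucur and Nahon remark in \cite{BBN}, no analytical result locates the fail points of a general domain.

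A convex domain has a natural center, namely the unique maximum point $z_\Omega$ of $u$. Set
\[
r_\Omega=\dist(z_\Omega,\partial\Omega),\qquad \mathcal C_\Omega=\{q\in\partial\Omega:\ |q-z_\Omega|=r_\Omega\}.
\]
If $\Omega$ is centrally symmetric, then $z_\Omega$ is its center, $r_\Omega$ is its inradius, and $\mathcal C_\Omega$ is the contact set of the centered inscribed circle. Conjecture \ref{svc} predicts that $|p-z_\Omega|=r_\Omega$ for every fail point $p$. We therefore ask:

\begin{question}\label{q1}
Is $|p-z_\Omega|/r_\Omega$ bounded by a universal constant?
\end{question}

The ratio is trivially at most $\diam\Omega/r_\Omega$, so the difficulty lies with long domains. Along such a domain the stress may vary by exponentially small amounts, while it vanishes at every corner, however flat the corner is.

\begin{question}\label{q2}
Exactly how far from the predicted position can a fail point of a long convex domain be?
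\end{question}

\subsection{Our Results}
We answer both questions for all bounded planar convex domains. First, every fail point satisfies
\begin{align}\label{main1}
|p-z_\Omega|<3\,r_\Omega,
\end{align}
see Theorem \ref{universal}.

Second, let $\Sigma=\R\times(-1,1)$, and let $\lambda(\ell)$ be the first eigenvalue of
\begin{align}\label{steklov}
\begin{cases}
\Delta F=0 &\mbox{in $\Sigma$},\\
\partial_\nu F=\lambda F &\mbox{on $\partial\Sigma\cap\{|x|<\ell\}$},\\
F=0 &\mbox{on $\partial\Sigma\cap\{|x|>\ell\}$},
\end{cases}
\qquad F\in H^1(\Sigma).
\end{align}
There is a unique $\ell_*$ with $\lambda(\ell_*)=1$, and $0.93<\ell_*<1$. In Theorems \ref{sharp} and \ref{attained} we prove that
\begin{align}\label{main2}
\limsup_{\diam\Omega/r_\Omega\to\infty}\ \max_p\frac{|p-z_\Omega|}{r_\Omega}=\sqrt{1+\ell_*^2},
\end{align}
where $\Omega$ runs over all bounded convex domains and $p$ over the fail points of $\Omega$. Among axially symmetric convex domains, and also among centrally symmetric ones, we obtain
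\begin{align}\label{main3}
\limsup_{\diam\Omega/r_\Omega\to\infty}\ \max_p\frac{\dist(p,\mathcal C_\Omega)}{r_\Omega}=\ell_*.
\end{align}
Thus, for a sufficiently long symmetric cross-section, ``near'' in the engineering rule means ``less than one inradius away'', and it does not mean ``less than $0.93$ inradii away''.

Two features of the formulation cannot be changed. Without symmetry, $z_\Omega$ cannot be replaced by the center of the largest inscribed disk. In dimensions three and higher, \eqref{main1} fails for every constant, by an example of van den Berg \cite{vdB}. See Remarks \ref{trapezoid} and \ref{highdim}.

The proof of \eqref{main1} rests on two pointwise estimates, both of which are equalities on a strip. The first shows that a fail point is within distance $\tau$ of the set $\{2u\ge\tau^2\}$. The second, a consequence of the Schwarz lemma, shows that this set is small. For \eqref{main2} and \eqref{main3} we show that the fail points of any sequence of long convex domains are governed by a linear problem on $\Sigma$. This is the counterpart for the strip of the formula of \cite{LY}, but it requires no smoothness or parametrization of the boundary. We then solve the linear problem by constructing a dual measure, whose positivity comes from a nodal domain argument of Courant's type.

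We do not determine the best constant in \eqref{main1} over domains of all aspect ratios. This and two other questions are stated in Section \ref{further}.

\section{Torsion function on a convex domain}

We use the theorem of Makar-Limanov \cite{ML}, see also \cite{Ken}: on every bounded convex domain, $\sqrt u$ is concave. Hence the superlevel sets of $u$ are convex, the maximum point is unique (by analyticity), and
\begin{align}\label{ml}
u_{ee}\le \frac{u_e^2}{2u}\qquad\mbox{for every unit vector $e$.}
\end{align}
We write
\[
h=\sqrt{2u(z_\Omega)},\qquad w=\sqrt{h^2-2u},\qquad P=|\nabla u|^2+2u .
\]
Here $P$ is the function introduced by Payne \cite{P}. Taking $e\perp\nabla u$ in \eqref{ml} gives the classical fact that $P$ does not decrease along curves of steepest ascent of $u$:
\begin{align}\label{pmono}
\nabla P\cdot\nabla u=-2|\nabla u|^2u_{ee}\ge0 .
\end{align}

\begin{lemma}\label{normalline}
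Let $z\in\Omega$, $\sigma=|\nabla u(z)|>0$ and $e=\nabla u(z)/\sigma$. Then for $0\le s\le2\sigma$ we have $z+se\in\Omega$ and
\[
u(z+se)\ge u(z)+\sigma s-\frac{s^2}{2}.
\]
\end{lemma}

\begin{proof}
Choose coordinates with $z=0$ and $e=(0,1)$. The set $\Omega'=\{u>u(0)\}$ is convex, lies in $\{y>0\}$, and meets the $y$-axis in an interval $0<y<s_1$. Its torsion function is $U=u-u(0)$, so $\sqrt U$ is concave in $\Omega'$.

Fix $s\in(0,s_1)$ and put $t=U(0,s)$. Let $L$ be the affine function tangent to $\sqrt U$ at $(0,s)$. Then $L\ge\sqrt U$ on $\overline{\Omega'}$. Moreover $L(0)>0$, because $\sqrt{U(0,y)}\sim\sqrt{\sigma y}$ as $y\to0^+$. Hence, for some $\alpha\in\R$,
\[
L=L(0)\,l+\frac{\sqrt t}{s}\,y,\qquad l=1+\alpha x-\frac ys .
\]
The polynomial
\[
V=\frac{t}{s^2}\,y^2+\Big(\frac s2+\frac ts\Big)\,y\,l
\]
satisfies $-\Delta V=1$. At a boundary point of $\Omega'\cap\{l>0\}$, either $U=0\le V$, or $l=0$ and $U\le L^2=V$. By the maximum principle $U\le V$ in this set, which contains the points $(0,y)$ with $0<y<s$. Comparing the $y$-derivatives at the origin gives $\sigma\le s/2+t/s$, that is,
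\[
U(0,s)\ge\sigma s-\frac{s^2}2\qquad\mbox{for $0<s<s_1$.}
\]
Letting $s\to s_1$ shows that $s_1\ge2\sigma$. Since $\overline{\Omega'}\subset\Omega$, the lemma follows.
\end{proof}

The choice $s=\sigma$ gives
\begin{align}\label{step}
P(z)\le 2u\big(z+\nabla u(z)\big)\le h^2\qquad\mbox{for all $z\in\Omega$.}
\end{align}
This refines Payne's inequality $P\le h^2$. The latter says that $|\nabla w|\le1$ away from $z_\Omega$. Since $w(z_\Omega)=0$ and $w=h$ on $\partial\Omega$, we recover the known bounds
\begin{align}\label{thr}
\tau\le h\le r_\Omega .
\end{align}

The second estimate compares $u$ with the hyperbolic metric by the method of Ahlfors \cite{A}. For other comparisons between these two objects, see \cite{BC}.

\begin{lemma}\label{schwarz}
For every unit vector $e$,
\begin{align}\label{hess}
|\nabla u_e|\le\frac\tau h\cdot\frac{\cos\big(\pi u_e/(2\tau)\big)}{\cos\big(\pi w/(2h)\big)}\qquad\mbox{in $\Omega$.}
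\end{align}
\end{lemma}

\begin{proof}
Let $\omega$ be the density of the hyperbolic metric of $\Omega$, normalized by $\Delta\log\omega=\omega^2$. Fix $t\in(0,h)$, put $\kappa=\pi/(2t)$, and define $\tilde\omega=\kappa/\cos(\kappa w)$ on $\{w<t\}\Subset\Omega$. This function is smooth, because $\cos(\kappa w)$ is an entire function of $w^2$. Where $w>0$ we have $w\Delta w=1-|\nabla w|^2\ge0$. Since $\tan\theta\le\theta\sec^2\theta$ on $[0,\pi/2)$,
\[
\Delta\log\tilde\omega=\kappa^2\sec^2(\kappa w)|\nabla w|^2+\kappa\tan(\kappa w)\frac{1-|\nabla w|^2}{w}\le\tilde\omega^2 .
\]
By continuity the inequality also holds at $z_\Omega$. The function $\log(\omega/\tilde\omega)$ tends to $-\infty$ at the boundary of $\{w<t\}$, and at its maximum point
\[
0\ge\Delta\log(\omega/\tilde\omega)\ge\omega^2-\tilde\omega^2 .
\]
Hence $\omega\le\tilde\omega$ throughout $\{w<t\}$. Letting $t\to h$ we obtain
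\begin{align}\label{hyp}
\omega\le\frac{\pi}{2h\cos\big(\pi w/(2h)\big)} .
\end{align}

The harmonic function $u_e$ is the real part of a holomorphic map $f$ from $\Omega$ into the strip $\{|\mathrm{Re}\,\zeta|<\tau\}$, and $|f'|=|\nabla u_e|$. By the Schwarz--Pick lemma,
\[
\frac{\pi|\nabla u_e|}{2\tau\cos\big(\pi u_e/(2\tau)\big)}\le\omega .
\]
Together with \eqref{hyp}, this proves \eqref{hess}.
\end{proof}

For the torsion function $(1-y^2)/2$ of $\Sigma$, equality holds in Lemma \ref{normalline}, and in Lemma \ref{schwarz} with $e=(0,1)$. This is why the two lemmas remain informative when $h-\tau$ is exponentially small.

\section{Location of maximal gradient on a general convex domain}

\begin{theorem}\label{universal}
Let $\Omega\subset\R^2$ be a bounded convex domain and let $p$ be a fail point. Then
\[
|p-z_\Omega|\le\Big(1+\frac\pi2-\frac2\pi\Big)h+\tau\le\Big(2+\frac\pi2-\frac2\pi\Big)r_\Omega<3\,r_\Omega .
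\]
\end{theorem}

\begin{proof}
By translation and scaling we assume that $z_\Omega=0$ and $h=1$. Take $z_j\to p$ with $|\nabla u(z_j)|\to\tau$. Along a subsequence, $z_j+\nabla u(z_j)$ converges to a point $p'$, and by \eqref{step}
\begin{align}\label{pprime}
|p-p'|=\tau,\qquad \sqrt{2u(p')}\ge\tau .
\end{align}
In view of \eqref{thr}, it suffices to show that $|p'|\le1+\pi/2-2/\pi$. We may assume that $|p'|>1$. Then $u(p')<1/2$, so $\delta:=1-\tau\in(0,1)$.

Let $e=p'/|p'|$ and $E(s)=\frac12-u(se)$, so that $E(0)=E'(0)=0$ and $w^2=2E$ on this ray. Put $k=\pi^2/4$. Since $E$ reaches the value $1/2>\delta/k$ at the boundary, there is a first $s_1>0$ with $kE(s_1)=\delta$. If $e'$ is a unit vector orthogonal to $e$, then $E''=1+u_{e'e'}$. By Lemma \ref{schwarz} and the inequality $\cos(\pi w/2)\ge1-kE$,
\[
E''\ge1-\frac{\tau}{1-kE}=\frac{\delta-kE}{1-kE}\ge\delta-kE>0\qquad\mbox{on $[0,s_1)$.}
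\]
Thus $Y=\delta-kE$ decreases from $\delta$ to $0$ on $[0,s_1]$ and satisfies $Y''+kY\le0$. Multiplying by $Y'\le0$ and integrating gives $(Y')^2+kY^2\ge k\delta^2$. Therefore
\[
s_1\le\int_0^\delta\frac{dY}{\sqrt{k(\delta^2-Y^2)}}=1,\qquad E'(s_1)\ge\frac{\delta}{\sqrt k}=\frac{2\delta}\pi .
\]
The function $f(s)=\sqrt{2u(se)}=\sqrt{1-2E(s)}$ is concave, and
\[
f(s_1)\le1-E(s_1)=1-\frac{4\delta}{\pi^2},\qquad f'(s_1)\le-E'(s_1)\le-\frac{2\delta}{\pi}.
\]
Hence, by \eqref{pprime},
\[
1-\delta\le f(|p'|)\le1-\frac{4\delta}{\pi^2}-\frac{2\delta}\pi\big(|p'|-1\big).
\]
Dividing by $\delta$ gives the required bound on $|p'|$.
\end{proof}

\begin{remark}
If $\Omega$ is symmetric about the origin, then some $q\in\mathcal C_\Omega$ satisfies $p\cdot q\ge0$, and so $\dist(p,\mathcal C_\Omega)<\sqrt{10}\,r_\Omega$. In particular the ratio of this distance to the diameter, considered in \cite[Section 6]{LY}, tends to zero uniformly as the domain becomes long.
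\end{remark}

\section{Torsion function near a strip}

In this section we find the limit problem that governs the fail points of long domains. For other approximations of $u$ on such domains, see \cite{Beck,LXYY}.

Let $\mathcal V$ be the class of harmonic functions $v$ on $\Sigma$ with
\[
v(0)=0,\qquad\nabla v(0)=0,\qquad v_{xx}>0\ \mbox{ in $\Sigma$}.
\]
For $v\in\mathcal V$ put $Q=v-yv_y$. Since $Q_y=yv_{xx}$, the function $Q$ increases from the $x$-axis towards both sides of $\Sigma$. We define
\begin{align}\label{defD}
D_\pm(x)=\lim_{y\to\pm1}Q(x,y)=v(x,0)+\int_0^1t\,v_{xx}(x,\pm t)\,dt\ \in(0,\infty].
\end{align}
We regard the pair $D_\pm$ as one function $D$ on $\partial\Sigma$, with $D(x,\pm1)=D_\pm(x)$.

Let $\Omega_j$ be bounded convex domains, with torsion functions $u_j$ extended by zero. We say that the sequence has \textit{profile} $v\in\mathcal V$ if $z_{\Omega_j}=0$, $u_j(0)=1/2$, and there are positive numbers $\epsilon_j\to0$ such that
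\begin{align}
u_j&\to\tfrac12(1-y^2)_+ &&\mbox{locally uniformly in $\R^2$},\label{conv0}\\
\frac{\frac12(1-y^2)-u_j}{\epsilon_j}&\to v &&\mbox{locally uniformly in $\Sigma$}.\label{conv1}
\end{align}
The functions in \eqref{conv1} are harmonic in $\Omega_j$, so their derivatives converge as well. By \eqref{conv0} and the concavity of $\sqrt{u_j}$ on segments issuing from the origin, $\partial\Omega_j$ converges locally to $\partial\Sigma$. Hence
\begin{align}\label{contact}
r_{\Omega_j}\to1,\qquad\mbox{and the sets $\mathcal C_{\Omega_j}$ accumulate only at $(0,\pm1)$.}
\end{align}

\begin{lemma}\label{compact}
Suppose that $\diam\Omega_j/r_{\Omega_j}\to\infty$. After applying similarities and passing to a subsequence, the sequence $\Omega_j$ has a profile.
\end{lemma}

\begin{proof}
Normalize so that $z_{\Omega_j}=0$ and $u_j(0)=1/2$. By \eqref{thr}, the $u_j$ are $1$-Lipschitz and $\diam\Omega_j\to\infty$. Rotate so that $(L_j,0)\in\Omega_j$ with $L_j\to\infty$. A subsequence of $u_j$ converges locally uniformly to a function $u_\infty$, which solves $-\Delta u_\infty=1$ in the convex open set $\Omega_\infty=\{u_\infty>0\}$.

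By concavity, $\sqrt{2u_j(x,0)}\ge1-x/L_j$ for $0\le x\le L_j$. So $u_\infty$ takes its maximum value $1/2$ on the whole positive $x$-axis, and its gradient vanishes there. Uniqueness for the Cauchy problem gives $u_\infty=(1-y^2)/2$ in $\Omega_\infty$. Since $u_\infty=0$ on $\partial\Omega_\infty$, we have $\Omega_\infty=\Sigma$, which proves \eqref{conv0}. In particular $D^2u_j(0)\to\mathrm{diag}(0,-1)$. After further rotations by angles tending to zero, we may assume that $\partial_{xy}u_j(0)=0$.

Let $V_j=(1-y^2)/2-u_j$ and $H_j=\partial_xV_j-i\partial_yV_j$. The function $H_j$ is holomorphic in $\Omega_j$ and tends to zero locally uniformly in $\Sigma$. Moreover $H_j(0)=0$ and $\epsilon_j:=H_j'(0)=-\partial_{xx}u_j(0)\ge0$. By \eqref{ml},
\begin{align}\label{almost}
\mathrm{Re}\,H_j'=\partial_{xx}V_j\ge-\frac{|H_j|^2}{2u_j}.
\end{align}
Fix a conformal map of the unit disk onto $\Sigma$ that fixes $0$, and let $M_j(t)$ be the maximum of $|H_j|$ on the image of $\{|\zeta|\le t\}$. Fix $t\in(0,1)$ and let $j$ be large. We apply the Borel--Carath\'eodory inequality to $-H_j'$ on the disks of radii $t^3<t^2$, using \eqref{almost}, and integrate. Then we use Hadamard's three circles theorem. This gives
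\[
M_j(t^3)\le C_t\big(\epsilon_j+M_j(t^2)^2\big)\le C_t\big(\epsilon_j+M_j(t)M_j(t^3)\big).
\]
Since $M_j(t)\to0$, it follows that $M_j(t^3)\le2C_t\epsilon_j$ for large $j$. In particular $\epsilon_j>0$, because $V_j\equiv0$ is impossible on a bounded domain.

Hence a subsequence of $V_j/\epsilon_j$ converges locally uniformly in $\Sigma$ to a harmonic function $v$ with $v(0)=0$, $\nabla v(0)=0$ and $v_{xx}(0)=1$. Dividing \eqref{almost} by $\epsilon_j$ gives $v_{xx}\ge0$, and then $v_{xx}>0$ by the strong maximum principle.
\end{proof}

\begin{theorem}\label{limit}
Let $\Omega_j$ have profile $v$, and let $p_j$ be a fail point of $\Omega_j$. Then the sequence $p_j$ is bounded, and each of its limit points is a global minimum point of $D$ on $\partial\Sigma$.
\end{theorem}

\begin{proof}
Boundedness follows from Theorem \ref{universal}. After passing to a subsequence and reflecting, we may assume that $p_j\to(x_*,1)$. Write $A=v_{xx}$ and $\tau_j=\sup|\nabla u_j|$. By \eqref{thr}, and by Lemma \ref{schwarz} at the origin with $e=(0,1)$,
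\[
1\ge\tau_j\ge-\partial_{yy}u_j(0)=1-\epsilon_jA(0)+o(\epsilon_j).
\]
So we may also assume that $\tau_j=1-\epsilon_jD_*+o(\epsilon_j)$ for some $D_*\in[0,\infty)$. We show that $D\ge D_*$ on $\partial\Sigma$ and that $D_+(x_*)\le D_*$.

\emph{Step 1: $D\ge D_*$.} Fix $(x,y)$ with $0<y<1$. At this point, up to errors $o(\epsilon_j)$,
\[
-\partial_{yy}u_j=1-\epsilon_jA,\qquad-\frac{\partial_yu_j}{\tau_j}=y+\epsilon_j(v_y+D_*y),\qquad\sqrt{1-2u_j}=y+\epsilon_j\frac vy .
\]
Insert these expansions in \eqref{hess} with $e=(0,1)$. The terms of order zero cancel, and the terms of order $\epsilon_j$ give
\[
A-D_*\ge\frac\pi{2y}\tan\Big(\frac{\pi y}2\Big)\big(D_*y^2-Q\big).
\]
Consequently
\[
Q(x,y)\ge D_*y^2-\frac2\pi\cot\Big(\frac{\pi y}2\Big)A(x,y).
\]
If $D_+(x)<\infty$, then $\liminf_{y\to1}(1-y)A(x,y)=0$ by \eqref{defD}, and we conclude that $D_+(x)\ge D_*$. The same argument applies to $D_-$.

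\emph{Step 2: $D_+(x_*)\le D_*$.} Fix $y_1\in(0,1)$ and let
\[
N_j=\Omega_j\cap\big([x_*-1,x_*+1]\times[y_1,2]\big).
\]
Given $T>|x_*|+1$, \eqref{conv0} shows that $u_j(\pm T,0)>\sup_{N_j}u_j$ for large $j$. By concavity of $\sqrt{u_j}$, we have $\nabla u_j(z)\cdot((\pm T,0)-z)>0$ for $z\in N_j$. Hence
\[
-y\,\partial_yu_j>(T-|x|)\,|\partial_xu_j|\qquad\mbox{in $N_j$}.
\]
As $T$ is arbitrary, $\nabla u_j/|\nabla u_j|\to(0,-1)$ uniformly on $N_j$.

Choose $z_j\in\Omega_j$ with $z_j\to(x_*,1)$ and $|\nabla u_j(z_j)|^2\ge\tau_j^2-\epsilon_j/j$. The curve of steepest ascent from $z_j$ stays in a compact subset of $\Omega_j$. By the previous paragraph, it meets the line $y=y_1$ at a point $z_j'\to(x_*,y_1)$. Let $P_j=|\nabla u_j|^2+2u_j$. By \eqref{pmono},
\[
P_j(z_j')\ge P_j(z_j)\ge1-2\epsilon_jD_*+o(\epsilon_j).
\]
On the other hand, \eqref{conv1} gives $P_j=1-2\epsilon_jQ+o(\epsilon_j)$ locally uniformly in $\Sigma$. Therefore $Q(x_*,y_1)\le D_*$, and we let $y_1\to1$.
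\end{proof}

\section{Location of maximal gradient when the domain is close to a strip}

We now prove that, for every $v\in\mathcal V$, the minimum points of $D$ satisfy $|x|\le\ell_*$. The proof uses four positive even kernels on $\R$. With $\hat f(\xi)=\int f(x)e^{-i\xi x}dx$, they are
\begin{align*}
K(x)&=\frac12\sech\frac{\pi x}2, &\hat K(\xi)&=\frac1{\cosh\xi},\\
G(x)&=\frac1\pi\log\coth\frac{\pi|x|}4, &\hat G(\xi)&=\frac{\tanh\xi}{\xi},\\
B(x)&=\frac\pi4\sech^2\frac{\pi x}2, &\hat B(\xi)&=\frac\xi{\sinh\xi},\\
W(x)&=\sum_{n\ge1}\frac{e^{-n\pi|x|}}{n\pi}, &\hat W(\xi)&=\sum_{n\ge1}\frac2{\xi^2+n^2\pi^2}=\frac{\xi\coth\xi-1}{\xi^2}.
\end{align*}
The first three have integral one. At infinity, $K$ and $G$ are $O(e^{-\pi|x|/2})$, while $B$ and $W$ are $O(e^{-\pi|x|})$.

By the \textit{harmonic extension} of a function $f$ on $\R$ we mean its Poisson integral in $\Sigma$, with data $f$ on both sides. The extension equals $K*f$ on the $x$-axis. Its outer normal derivative is $\Lambda f=-G*f''$, and $\Lambda$ has symbol $\xi\tanh\xi$. From the symbols one checks that
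\begin{align}\label{identities}
B*G=K,\qquad\Lambda f-f=-B*K*f-W*f'' .
\end{align}
Outside the support of $f$ we have
\begin{align}\label{offsupport}
\Lambda f=-J*f,\qquad J(x)=G''(x)=\frac\pi4\,\frac{\cosh(\pi x/2)}{\sinh^2(\pi x/2)}>0 .
\end{align}

The first eigenvalue of \eqref{steklov} is simple, and its eigenfunction is positive in $\Sigma$ and even in both variables. With $\Sigma^+=\R\times(0,1)$, it follows that
\begin{align}\label{rayleigh}
\lambda(\ell)=\min_F\frac{\int_{\Sigma^+}|\nabla F|^2}{\int_\R F(x,1)^2\,dx}=\min_f\frac{\langle\Lambda f,f\rangle}{\langle f,f\rangle}.
\end{align}
Here $F\in H^1(\Sigma^+)$ and $f\in H^{1/2}(\R)$, and both $F(\cdot,1)$ and $f$ vanish for $|x|>\ell$.

\begin{lemma}\label{ellstar}
There is a unique $\ell_*$ with $\lambda(\ell_*)=1$, and $0.93<\ell_*<1$.
\end{lemma}

\begin{proof}
Since $\tanh$ is increasing and concave on $(0,\infty)$, rescaling $f$ in \eqref{rayleigh} gives $(\ell/\ell')^2\le\lambda(\ell')/\lambda(\ell)\le\ell/\ell'$ for $\ell<\ell'$. Thus $\lambda$ is continuous and strictly decreases from $\infty$ to $0$.

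Write $\Lambda f=\Lambda_0f-Z*f$, where $\Lambda_0$ has symbol $|\xi|$ and $\hat Z=|\xi|(1-\tanh|\xi|)\ge0$. Then $Z(x)=J(x)-1/(\pi x^2)$. Using $1-\theta^2/2+\theta^4/24-\theta^6/720\le\cos\theta\le1$ in the Fourier inversion formula, we bound $Z$ by its Taylor polynomials:
\begin{align}\label{taylor}
\frac\pi4\Big(\frac16-\frac{7t^2}{120}+\frac{31t^4}{3024}-\frac{127t^6}{86400}\Big)\le Z(x)\le\frac\pi{24},\qquad t=\frac{\pi x}2 .
\end{align}
The first eigenvalue of $\Lambda_0$ on functions supported in $[-1,1]$ is $1.15777\ldots$, see \cite{KKMS}. Since the minimizer in \eqref{rayleigh} is nonnegative, we get $\lambda(\ell)\ge1.157/\ell-\pi\ell/12$. This exceeds $1$ at $\ell=0.93$.

For the upper bound take $f=\sqrt{1-x^2}\,(U_0-U_2/10)$ on $(-1,1)$, where $U_0=1$ and $U_2=4x^2-1$ are Chebyshev polynomials. Since $\Lambda_0(\sqrt{1-x^2}\,U_n)=(n+1)U_n$ on $(-1,1)$,
\[
\langle\Lambda_0f,f\rangle=\frac{103\pi}{200}<1.618,\qquad\langle f,f\rangle>1.396,\qquad\int f=\frac\pi2 .
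\]
The probability density $2f/\pi$ has moments $9/40$, $17/160$, $41/640$ of orders $2,4,6$. So its convolution with itself has moments $0.45$, $0.51625$, $0.8453125$. By \eqref{taylor}, $\langle Z*f,f\rangle\ge0.1154\,\pi^3/16>0.223$. Thus $\langle\Lambda f,f\rangle<1.395<\langle f,f\rangle$, and $\lambda(1)<1$.
\end{proof}

Let $I=(-\ell_*,\ell_*)$, and let $\psi\ge0$ be a minimizer $f$ in \eqref{rayleigh} for $\ell=\ell_*$. Then $\psi$ is even and $\Lambda\psi=\psi$ in $I$.

We need two standard regularity facts. First, weak solutions of mixed Dirichlet--Robin problems with smooth data are H\"older continuous up to the boundary \cite{St}, and smooth away from the junction points. So $\psi$ is H\"older continuous on $\R$ and smooth in $I$, and it is positive in $I$ by Hopf's lemma. Second, $G'(x)=-1/(2\sinh(\pi x/2))$ differs from $-1/(\pi x)$ by a smooth function. So, by Privalov's theorem, if $f$ is bounded with compact support, then $G*f'$ is continuous on every open interval where $f$ is H\"older continuous.

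Define
\begin{align}\label{defR}
\Psi(x)=\int_0^x\psi,\qquad R=\Psi-\Lambda\Psi=\Psi+G*\psi'.
\end{align}
The function $R$ is odd and continuous, and $R'=\psi-\Lambda\psi$. By \eqref{offsupport},
\begin{align}\label{Rsign}
R=0\ \mbox{ on $\bar I$},\qquad R>0\ \mbox{ and }\ R'>0\ \mbox{ on $(\ell_*,\infty)$}.
\end{align}

The next lemma writes $D$ as a potential.

\begin{lemma}\label{represent}
Let $v\in\mathcal V$ and $E=v(\cdot,0)$. There are nonnegative measures $\varphi_\pm$ on $\R$ and constants $c_\pm\ge0$ such that, with $\varphi=(\varphi_++\varphi_-)/2$,
\begin{align}
E''&=K*\varphi+c_+e^{\pi x/2}+c_-e^{-\pi x/2},\label{repE}\\
D_\pm&=B*E+W*\varphi_\pm\label{repD}
\end{align}
at every point of $\R$. Moreover $E$, $E'$ and $E''$ are $O(e^{\pi|x|/2})$.
\end{lemma}

\begin{proof}
By the Herglotz theorem for the strip \cite{Wi}, the positive harmonic function $A=v_{xx}$ has the form
\[
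A(\cdot,y)=\mathcal P_y*\varphi_++\mathcal P_{-y}*\varphi_-+\big(c_+e^{\pi x/2}+c_-e^{-\pi x/2}\big)\cos\frac{\pi y}2,
\]
where $\mathcal P_y>0$ has symbol $\sinh((1+y)\xi)/\sinh2\xi$. Since $\mathcal P_0=K/2$, this gives \eqref{repE}. The growth bound follows from $K(x-s)\le e^{\pi|x|/2}K(s)$.

Let $\Pi_t>0$ be the Poisson kernel of $\Sigma^+$, with symbol $\sinh(t\xi)/\sinh\xi$. For $0<t<1$,
\[
\mathcal P_t=\Pi_{1-t}*\mathcal P_0+\Pi_t,\qquad\mathcal P_{-t}=\Pi_{1-t}*\mathcal P_0,\qquad\Pi_{1-t}*e^{\pm\pi x/2}=e^{\pm\pi x/2}\cos\frac{\pi t}2 .
\]
By Tonelli's theorem, $A(\cdot,\pm t)=\Pi_{1-t}*E''+\Pi_t*\varphi_\pm$. Computing symbols, we find that $\int_0^1t\,\Pi_t\,dt=W$, and that $N=\int_0^1t\,\Pi_{1-t}\,dt$ has symbol $(1-\hat B)/\xi^2$. Hence \eqref{defD} becomes
\[
D_\pm=E+N*E''+W*\varphi_\pm .
\]
Finally $N''=B-\delta_0$, and $N,N'$ are $O(e^{-\pi|x|})$. Integration by parts gives $E+N*E''=B*E$.
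\end{proof}

Given $b>\ell_*$, we shall find a probability measure on $\bar I\times\{\pm1\}$, independent of $v$, for which the mean of $D$ is smaller than $D_+(b)$. The following lemma is the main step.

\begin{lemma}\label{dual}
Let $b>\ell_*$. There exist $a>0$, $c>0$ and a bounded function $\chi$ on $\R$ with the following properties.
\begin{enumerate}[$(1)$]
\item $\chi=0$ outside $(-\ell_*,b)$, $\chi=1$ on $(\ell_*,b)$, $\int\chi=c$, and $\chi'+\delta_b\in H^{-1/2}(\R)$.
\item The function
\[
\gamma(x)=\int_{-\infty}^x\big(c\,G(s-a)-K*\chi(s)\big)\,ds
\]
is $O(e^{-\pi|x|/2})$, and $B*\gamma=W*\chi'$ in $I$.
\item $\gamma\ge0$ on $\R$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: construction.} The ratio $(K*\Psi)/(K*\psi)$ is continuous, vanishes at $0$, and tends to $+\infty$ at $+\infty$. By \eqref{Rsign} we can therefore choose $a>0$, and then $c>0$, such that
\begin{align}\label{ac}
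c\,(K*\psi)(a)=R(b),\qquad c\,(K*\Psi)(a)=\int_{\ell_*}^bR .
\end{align}
Write $K_a=K(\cdot-a)$. Let $\chi_0$ vanish outside $(-\ell_*,b)$, be smooth on $(-\infty,b)$, and equal $1$ on $[\ell_*,b)$. We look for $\chi=\chi_0+f$, with $f\in H^{1/2}(\R)$ vanishing outside $I$, such that
\begin{align}\label{eqchi}
\Lambda\chi-\chi+cK_a=0\qquad\mbox{in $I$}.
\end{align}
The solutions $f$ of the homogeneous problem are the multiples of $\psi$. By \eqref{Rsign} and \eqref{ac},
\[
\langle\Lambda\chi_0-\chi_0+cK_a,\psi\rangle=-\langle\chi_0,R'\rangle+c\,(K*\psi)(a)=0 .
\]
So \eqref{eqchi} is solvable, by the Fredholm alternative. Adding a multiple of $\psi$, we arrange that $\int\chi=c$. This proves (1). The integrand in the definition of $\gamma$ then has total integral zero, which gives the decay of $\gamma$.

Let $\Gamma=B*\gamma-W*\chi'$. It decays exponentially, and by \eqref{identities}
\begin{align}\label{Gamma}
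\Gamma'=\Lambda\chi-\chi+cK_a .
\end{align}
Hence $\Gamma$ is constant in $I$. The constant is zero, because by \eqref{Rsign} and \eqref{ac}
\[
\langle\Gamma,\psi\rangle=-\langle\Gamma',\Psi\rangle=\langle\chi,R\rangle-c\,(K*\Psi)(a)=0 .
\]
This proves (2).

\emph{Step 2: an auxiliary harmonic function.} Let $\tilde\chi$ be the harmonic extension of $\chi$, and define on $\Sigma^+$
\[
X(x,y)=\tilde\chi(x,y)-\frac c\pi\log\Big|\coth\frac{\pi(x-a+iy)}4\Big| .
\]
This function is harmonic. It is of class $H^1$ outside any neighborhood of the two points $(a,0)$ and $(b,1)$. Away from these points,
\begin{align*}
&X=-\gamma',\quad X_y=0 &&\mbox{on $\{y=0\}$},\\
&X=\chi,\quad X_y=\Lambda\chi+cK_a &&\mbox{on $\{y=1\}$}.
\end{align*}
By \eqref{eqchi}, $X_y=X$ on $I\times\{1\}$. By the regularity facts above, $X$ is continuous on $\overline{\Sigma^+}$ except at the two points, and $\chi$ is H\"older continuous near $\pm\ell_*$. Since $\Gamma+G*\chi'$ is Lipschitz by \eqref{Gamma}, the function $\Gamma$ is continuous at $-\ell_*$. We record three facts about the sign of $X$.

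(i) $X<0$ near $(a,0)$, because $c>0$.

(ii) $X>0$ at all points of $\Sigma^+$ near the segment $S=[\ell_*,b]\times\{1\}$. Except at the endpoint $(b,1)$, this follows from continuity. Let $\theta\in(0,\pi)$ be the angle between $z-(b,1)$ and the vector $(1,0)$. Near $(b,1)$, the function $X-\theta/\pi$ is bounded and harmonic with zero boundary values, so it is $O(1-y)$. Since $\theta\ge(1-y)/|z-(b,1)|$, we get $X>0$ there too.

(iii) There is $x_1<-\ell_*$ such that $X(x_1,y)<0$ for all $y<1$ close to $1$. Indeed, on $(-\infty,-\ell_*)$ we have $X(\cdot,1)=0$ and $X_y(\cdot,1)=\Gamma'$. The latter is not identically zero, by uniqueness for the Cauchy problem. Since $\Gamma(-\infty)=\Gamma(-\ell_*)=0$, it is positive at some point $x_1$.

\emph{Step 3: $X$ has exactly two nodal domains.} Let $U$ be a component of $\{X\ne0\}\cap\Sigma^+$, and suppose that $\bar U$ neither meets $S$ nor contains $(a,0)$. Then $F=X\mathbf 1_U$ belongs to $H^1(\Sigma^+)$, and $F(x,1)=0$ for $|x|>\ell_*$. Testing the boundary value problem for $X$ with $F$ gives
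\[
\int_{\Sigma^+}|\nabla F|^2=\int_IF(x,1)^2\,dx .
\]
Since $\lambda(\ell_*)=1$, the function $F$ is a minimizer in \eqref{rayleigh}, and so it has no zeros in $\Sigma^+$. This is absurd, because $F$ vanishes near $(a,0)$. Hence the closure of every component meets $S$ or contains $(a,0)$. By (i) and (ii), each of the sets $\{X>0\}$ and $\{X<0\}$ is connected in $\Sigma^+$.

\emph{Step 4: proof of $(3)$.} Suppose that $\gamma$ is negative somewhere. Since $\gamma(\pm\infty)=0$ and $\gamma'=-X(\cdot,0)$, there are $x_2<x_3$ with $X(x_2,0)>0>X(x_3,0)$. By Step 3 and (ii), an arc in $\{X>0\}$ crosses $\Sigma^+$ from $(x_2,0)$ to $(\ell_*,1)$. By Step 3 and (iii), an arc in $\{X<0\}$ crosses $\Sigma^+$ from $(x_3,0)$ to $(x_1,1)$. Since $x_2<x_3$ and $x_1<\ell_*$, the two arcs intersect. This is a contradiction.
\end{proof}

To turn $\chi$ into a positive measure we use balayage for the kernel $W$. Its symbol is a Stieltjes function of $\xi^2$, so $1/\hat W$ is a Bernstein function of $\xi^2$, see \cite[Chapter 7]{SSV}. Hence $W$ is the potential kernel of the convolution semigroup of subprobability measures with symbols $e^{-t/\hat W}$. The balayage principle for such kernels \cite[\S16]{BF} gives the following. \textit{For every finite nonnegative measure $m$ there is a nonnegative measure $\mu$, supported in $\bar I$, such that}
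\begin{align}\label{balayage}
W*\mu\le W*m\ \mbox{ a.e. in $\R$},\qquad W*\mu=W*m\ \mbox{ a.e. in $I$}.
\end{align}
If $W*m$ is continuous with values in $[0,\infty]$, the inequality holds everywhere, because $W*\mu$ is lower semicontinuous.

\begin{lemma}\label{measures}
In the setting of Lemma \ref{dual}, there are nonnegative measures $\mu_1,\mu_2$ on $\bar I$ such that
\[
\mu_1+\mu_2=\chi'+\delta_b,\qquad W*\mu_1\le W(\cdot-b),\qquad W*\mu_2\le B*\gamma\qquad\mbox{on $\R$}.
\]
In particular $\mu_1+\mu_2$ is a probability measure.
\end{lemma}

\begin{proof}
Let $\beta_n$ be the positive zeros of the Bessel function of order $3/2$. Then
\[
\frac{\hat B}{\hat W}=\frac{\xi^3}{\xi\cosh\xi-\sinh\xi}=3\prod_{n\ge1}\Big(1+\frac{\xi^2}{\beta_n^2}\Big)^{-1}.
\]
Each factor of the product is the Fourier transform of a probability density, so $\hat B/\hat W$ is the Fourier transform of a finite nonnegative measure. Since $\gamma\ge0$, it follows that $B*\gamma=W*m$ for a finite nonnegative measure $m$.

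Let $\mu_1$ and $\mu_2$ be given by \eqref{balayage} for $\delta_b$ and $m$ respectively. They satisfy the two inequalities. Their potentials are bounded on $\bar I$, so they have finite energy. As $\hat W$ is comparable to $(1+|\xi|)^{-1}$, they belong to $H^{-1/2}(\R)$.

Thus $\eta=\chi'+\delta_b-\mu_1-\mu_2$ belongs to $H^{-1/2}(\R)$ and is supported in $\bar I$. By Lemma \ref{dual}(2), $W*\eta=0$ in $I$. By dilation and mollification, $\eta$ is a limit in $H^{-1/2}$ of functions in $C_c^\infty(I)$. Hence $\langle\eta,W*\eta\rangle=0$, and $\eta=0$ because $\hat W>0$.
\end{proof}

\begin{proposition}\label{linear}
For every $v\in\mathcal V$, all global minimum points of $D$ on $\partial\Sigma$ satisfy $|x|\le\ell_*$.
\end{proposition}

\begin{proof}
By \eqref{repD}, $D$ is finite almost everywhere. The class $\mathcal V$ is invariant under reflection in the axes. So it suffices to show that $(b,1)$ is not a minimum point when $b>\ell_*$ and $D_+(b)<\infty$. With the notation of the three preceding lemmas, we prove that
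\[
\mathcal L:=D_+(b)-\int D_+\,d\mu_1-\int\frac{D_++D_-}2\,d\mu_2>0 .
\]
This is enough, because $\mu_1+\mu_2$ is a probability measure.

Insert \eqref{repD}. The terms containing $B*E$ add up to $\langle-\chi',B*E\rangle=\langle B*\chi,E'\rangle$. For the other terms, Tonelli's theorem and Lemma \ref{measures} give
\[
\int W*\varphi_+\,d\mu_1\le W*\varphi_+(b)<\infty,\qquad\int W*\varphi\,d\mu_2\le\int B*\gamma\,d\varphi<\infty .
\]
Therefore
\begin{align}\label{L1}
\mathcal L\ge\langle B*\chi,E'\rangle-\int B*\gamma\,d\varphi .
\end{align}
Let $\Theta(x)=c\,\mathbf 1_{\{x>a\}}-\int_{-\infty}^xB*\chi$. Since $\int\chi=c$, we have $\Theta=O(e^{-\pi|x|})$, and integration by parts gives
\begin{align}\label{L2}
\langle B*\chi,E'\rangle=c\,E'(a)+\langle\Theta,E''\rangle .
\end{align}
By \eqref{identities}, the functions $K*\Theta$ and $B*\gamma$ have the same derivative. Both vanish at infinity, so $K*\Theta=B*\gamma\ge0$. By dominated convergence,
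\[
\langle\Theta,e^{\pm\pi x/2}\rangle=\lim_{s\to\pm\infty}e^{\pi|s|/2}(K*\Theta)(s)\ge0 .
\]
Since $K*|\Theta|\le CK$, we may apply Fubini's theorem in \eqref{repE} and obtain
\begin{align}\label{L3}
\langle\Theta,E''\rangle\ge\int K*\Theta\,d\varphi=\int B*\gamma\,d\varphi .
\end{align}
Combining \eqref{L1}--\eqref{L3} gives $\mathcal L\ge c\,E'(a)$. This is positive, because $E'(0)=0$, $E''>0$ and $a>0$.
\end{proof}

\begin{theorem}\label{sharp}
For every $\eta>0$ there is $T>0$ with the following property. If $\Omega\subset\R^2$ is a bounded convex domain with $\diam\Omega\ge Tr_\Omega$, then every fail point $p$ satisfies
\[
|p-z_\Omega|\le\Big(\sqrt{1+\ell_*^2}+\eta\Big)r_\Omega .
\]
If in addition $\Omega$ is centrally symmetric, then $\dist(p,\mathcal C_\Omega)\le(\ell_*+\eta)\,r_\Omega$.
\end{theorem}

\begin{proof}
Suppose not. Then there are domains $\Omega_j$ with $\diam\Omega_j/r_{\Omega_j}\to\infty$, and fail points $p_j$ that violate the same one of the two conclusions. By Lemma \ref{compact} we may assume that the sequence has a profile. By Theorem \ref{limit} and Proposition \ref{linear}, a subsequence of $p_j$ converges to a point $(x_*,\pm1)$ with $|x_*|\le\ell_*$. By \eqref{contact}, $|p_j|/r_{\Omega_j}\to\sqrt{1+x_*^2}$. In the centrally symmetric case $\mathcal C_{\Omega_j}=-\mathcal C_{\Omega_j}$, so \eqref{contact} also gives $\dist(p_j,\mathcal C_{\Omega_j})/r_{\Omega_j}\to|x_*|$. In either case we have a contradiction.
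\end{proof}

\section{Examples and counterexamples}

We first compute the limit problem for an explicit family of domains.

\begin{proposition}\label{family}
Let $g\not\equiv0$ be an even, convex, Lipschitz function on $\R$ with $g(0)=0$, and let
\[
\Omega_t=\{(x,y):\ |y|<1-tg(x)\}.
\]
As $t\to0^+$, the fail points of $\Omega_t$ stay bounded. Each of their limit points has the form $(x_*,\pm1)$, where $x_*$ is a global minimum point of
\begin{align}\label{symD}
g-\Lambda g=g+G*g''.
\end{align}
\end{proposition}

\begin{proof}
Let $v(\cdot,y)=(\mathcal P_y+\mathcal P_{-y})*g$ be the harmonic extension of $g$. The kernel has symbol $\cosh(y\xi)/\cosh\xi$, so it is a probability density with variance $1-y^2$. Hence $|v(x,y)-g(x)|\le C\sqrt{1-y^2}$.

Let $u_t$ be the torsion function of $\Omega_t$, and put $v_t=(\frac12(1-y^2)-u_t)/t$. On $\partial\Omega_t$ we have $v_t=g-tg^2/2$ and $1-y^2\le2tg$. So, for $t\le1$,
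\[
|v_t-v|\le C\sqrt t\,(2+x^2-y^2)
\]
on $\partial\Omega_t$, and then in $\Omega_t$ by the maximum principle.

Let $h_t^2=2u_t(0)=1-2tv_t(0)$. The torsion function of $\Omega_t/h_t$ is
\[
\frac{1-y^2}2-\frac t{h_t^2}\big(v_t(h_tz)-v_t(0)\big).
\]
Since $v$ is even in both variables and $v_{xx}>0$, the domains $\Omega_t/h_t$ have profile $v-v(0)$ along any sequence $t\to0$. As $y\to1$, we have $v\to g$, and $-v_y=\int_0^yv_{xx}$ increases to $G*g''$. Thus $D_\pm=g+G*g''-v(0)$, and Theorem \ref{limit} applies.
\end{proof}

The quantity \eqref{symD} plays for the strip the role that $\zeta-\partial_\nu T\zeta$ plays for the ball in \cite{LY}, with $\zeta=-g$.

\begin{remark}
For $g=|x|$ the domain $\Omega_t$ is a long rhombus, and \eqref{symD} equals $|x|+2G(x)$. Its derivative for $x>0$ is $1-1/\sinh(\pi x/2)$. So the distance from the fail points of a long rhombus to the contact points tends to $\frac2\pi\log(1+\sqrt2)=0.561\ldots$ times the inradius.
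\end{remark}

\begin{theorem}\label{attained}
For every $s\in[0,\ell_*]$ there are axially symmetric convex domains $\Omega_j$ with $\diam\Omega_j/r_{\Omega_j}\to\infty$ such that, for every choice of fail points $p_j$,
\[
\frac{\dist(p_j,\mathcal C_{\Omega_j})}{r_{\Omega_j}}\to s,\qquad\frac{|p_j-z_{\Omega_j}|}{r_{\Omega_j}}\to\sqrt{1+s^2}.
\]
In particular both constants in Theorem \ref{sharp} are optimal, and \eqref{main2} and \eqref{main3} hold.
\end{theorem}

\begin{proof}
Let $g_0(x)=\int_0^x\Psi$, so that $g_0''=\psi$. By \eqref{defR}, the function $D_0=g_0+G*\psi$ has derivative $R$. By \eqref{Rsign}, it is constant on $\bar I$ and larger outside $\bar I$.

Suppose first that $s<\ell_*$, and take $0<\eta<\ell_*-s$. Let $\beta\not\equiv0$ be smooth, even and nonnegative, with support in $\{x:\big||x|-s\big|\le\eta\}\subset I$. Since $\psi>0$ in $I$, the function $g=g_0+\theta(\beta-\beta(0))$ is convex for small $\theta>0$. For this $g$, up to an additive constant, \eqref{symD} equals
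\[
D_0+\theta(\beta-\Lambda\beta).
\]
Outside $\supp\beta$ this is larger than $\min D_0$, by \eqref{offsupport}. On the other hand $\langle\beta-\Lambda\beta,\beta\rangle<0$, since $\lambda(\ell_*)=1$ and $\beta$ is not a multiple of $\psi$. So the function is smaller than $\min D_0$ at some point of $\supp\beta$. Hence all of its minimum points lie in $\supp\beta$.

By Proposition \ref{family}, for small $t$ every fail point of $\Omega_t$ is within $2\eta$ of one of the points $(\pm s,\pm1)$. We conclude by \eqref{contact} and a diagonal argument as $\eta\to0$. A second diagonal argument gives the case $s=\ell_*$.
\end{proof}

\begin{remark}
The examples can be chosen with analytic boundary. Indeed, for small $t>0$ the sets $\{u>t\}$ are convex and analytic, and they inherit the symmetries of $\Omega$. As $t\to0$, their fail points accumulate only at fail points of $\Omega$.
\end{remark}

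\begin{remark}\label{trapezoid}
Without symmetry, fail points need not lie within any fixed number of inradii of the largest inscribed disk. Fix a large $L$ and consider the trapezoids $\{|x|<L,\ |y|<1+tx\}$. As $t\to0^+$, the largest inscribed disk converges to the unit disk centered at $(L-1,0)$. The torsion functions converge uniformly to that of the rectangle, so $z_\Omega\to0$ and $r_\Omega\to1$. By Theorem \ref{universal}, the fail points eventually lie in $\{|z|<3\}$.
\end{remark}

\begin{remark}\label{highdim}
Theorem \ref{universal} has no analogue in $\R^n$ for $n\ge3$. By \cite[Theorem 1]{vdB}, the fail points of a sufficiently long circular cylinder are the centers of its two ends.
\end{remark}

\section{Further questions}\label{further}

Let $C_*$ be the supremum of $|p-z_\Omega|/r_\Omega$ over all bounded planar convex domains and their fail points. Our results give
\[
1.36<\sqrt{1+\ell_*^2}\le C_*\le2+\frac\pi2-\frac2\pi<2.94 .
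\]

\begin{question}
What is $C_*$? Is it attained by a bounded domain?
\end{question}

In the limit problem, the extremal profile $g_0$ consists of an arc of constant stress continued by straight lines. Domains bounded by such arcs and segments are therefore natural candidates.

Lemma \ref{schwarz} uses that the derivatives of $u$ are harmonic, so our proof does not cover nonlinear materials.

\begin{question}
Does \eqref{main1} hold for the torsion function of the $p$-Laplacian, with a constant depending only on the exponent?
\end{question}

Finally, in view of Remark \ref{highdim}, we ask what remains true in higher dimensions.

\begin{question}
Let $\Omega\subset\R^n$ be a convex body of revolution whose extent along the axis is small compared with its diameter. Is $|p-z_\Omega|\le C_nr_\Omega$ for every fail point $p$?
\end{question}

\begin{thebibliography}{99}

\bibitem{A} L. V. Ahlfors, \emph{An extension of Schwarz's lemma}, Trans. Amer. Math. Soc. 43 (1938), 359--364.

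\bibitem{BC} R. Ba\~nuelos and T. Carroll, \emph{Brownian motion and the fundamental frequency of a drum}, Duke Math. J. 75 (1994), 575--602.

\bibitem{Beck} T. Beck, \emph{The torsion function of convex domains of high eccentricity}, Potential Anal. 53 (2020); arXiv:1809.09212.

\bibitem{BF} C. Berg and G. Forst, \emph{Potential Theory on Locally Compact Abelian Groups}, Springer, 1975.

\bibitem{vdB} M. van den Berg, \emph{On the gradient of the torsion function for elongated cylinders}, arXiv:2607.18055.

\bibitem{BBN} M. van den Berg, D. Bucur and M. Nahon, \emph{Shape optimisation of the maximum of the gradient of the torsion function on convex sets}, arXiv:2610.08408.

\bibitem{ER} P. Esposito and G. Riey, \emph{Asymptotic behaviour of a thin insulation problem}, J. Convex Anal. 10 (2003), 379--388.

\bibitem{Fl} W. Fl\"ugge (ed.), \emph{Handbook of Engineering Mechanics}, McGraw-Hill, 1962.

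\bibitem{HLWX} J. He, Q. Li, S. Wu and S. Xie, \emph{On hot spots of the torsion function and the ground state of the Laplacian}, arXiv:2610.41205.

\bibitem{K} B. Kawohl, \emph{On the location of maxima of the gradient for solutions to quasilinear elliptic problems and a problem raised by Saint Venant}, J. Elasticity 17 (1987), 195--206.

\bibitem{Ken} A. U. Kennington, \emph{Power concavity and boundary value problems}, Indiana Univ. Math. J. 34 (1985), 687--704.

\bibitem{KKMS} T. Kulczycki, M. Kwa\'snicki, J. Ma\l ecki and A. St\'os, \emph{Spectral properties of the Cauchy process on half-line and interval}, Proc. London Math. Soc. 101 (2010), 589--622.

\bibitem{LXYY} Q. Li, S. Xie, H. Yang and R. Yao, \emph{On the location of the maximal gradient of the torsion function over some non-symmetric planar domains}, arXiv:2406.04790.

\bibitem{LY} Q. Li and R. Yao, \emph{On location of maximum of gradient of torsion function}, SIAM J. Math. Anal. 56 (2024); arXiv:2308.08273.

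\bibitem{ML} L. G. Makar-Limanov, \emph{Solution of Dirichlet's problem for the equation $\Delta u=-1$ in a convex region}, Math. Notes 9 (1971), 52--53.

\bibitem{P} L. E. Payne, \emph{Bounds for the maximum stress in the Saint Venant torsion problem}, Indian J. Mech. Math., Special Issue (1968), 51--59.

\bibitem{R} M. Ramaswamy, \emph{A counterexample to the conjecture of Saint Venant via reflection methods}, Differential Integral Equations 3 (1990), 653--662.

\bibitem{SV} A. J. C. Barr\'e de Saint-Venant, \emph{M\'emoire sur la torsion des prismes}, M\'em. Divers Savants Acad. Sci. 14 (1856), 233--560.

\bibitem{SSV} R. L. Schilling, R. Song and Z. Vondra\v cek, \emph{Bernstein Functions: Theory and Applications}, 2nd ed., De Gruyter, 2012.

\bibitem{St} G. Stampacchia, \emph{Problemi al contorno ellittici, con dati discontinui, dotati di soluzioni h\"olderiane}, Ann. Mat. Pura Appl. 51 (1960), 1--37.

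\bibitem{Sw} G. Sweers, \emph{A counterexample with convex domain to a conjecture of De Saint Venant}, J. Elasticity 22 (1989), 57--61.

\bibitem{Wi} D. V. Widder, \emph{Functions harmonic in a strip}, Proc. Amer. Math. Soc. 12 (1961), 67--72.

\end{thebibliography}

\end{document}
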